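# The Complexity of Strategic Stability in Potential Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Strategic stability, proposed by Kohlberg and Mertens and later reformulated by Mertens, is the most demanding classical refinement of the Nash equilibrium. Weaker refinements come at no extra computational cost in potential games. Perfect and proper equilibria can be found by local search, and with two players a perfect equilibrium can be read off the payoff matrix.

We show that strategic stability behaves very differently. Finding a Mertens-stable equilibrium is PSPACE-complete even in *two-player identical-interest* games with polynomially bounded integer payoffs. So is finding an equilibrium in a component of nonzero index, and both problems remain hard at constant accuracy. With three players, hardness holds throughout an open ball of terminal payoffs of an extensive-form game, so it does not depend on ties. In contrast, maximizing the potential always yields a component that is stable in the original sense of Kohlberg and Mertens. In two-player identical-interest games, the two standard notions of stability therefore lie as far apart as P and PSPACE. Our main tool is a transformation that preserves the equilibrium components of an identical-interest game while moving all of their index onto a prescribed subgame.

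## 1 Introduction

The refinement program asks which Nash equilibria rational players could actually sustain. Perfect equilibria (Selten, 1975) and proper equilibria (Myerson, 1978) withstand *some* sequence of small mistakes. Kohlberg and Mertens (1986) argued that a solution should withstand *every* such sequence, and that it must then be a set of equilibria. Their definition can fail backward induction, which led Mertens (1989, 1991) to strengthen it. Mertens-stable sets exist in every finite game, and they satisfy admissibility, invariance, and both backward and forward induction.

Computationally, refinements have mostly turned out to be as easy as Nash equilibria. Anagnostides, Balcan, Fragkia, Sandholm, Tewolde, and Zhang (2025) established this for potential games. They placed perfect and proper equilibria in PLS for concise potential games and in CLS for polymatrix potential games. They also observed that a perfect equilibrium can be found in polynomial time when the number of players is constant. Their results leave open what happens at the top of the hierarchy.

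There is good reason to expect stability to be easy here too. A potential game with trembles is again a potential game, so the optimum of the potential survives every tremble. Indeed, the set of maximizers contains a stable set in the sense of Kohlberg and Mertens (Carbonell-Nicolau and McLean, 2014). For two players with a common payoff matrix, it seems that they should just play a largest entry. We prove that this intuition fails for Mertens' definition, and that no efficient algorithm can replace it unless P = PSPACE.

### 1.1 Overview of our results

Table 1 places our results next to those of Anagnostides et al. (2025), which are marked with †.

| Find an equilibrium that is... | Two-player identical-interest | Concise potential |
|---|---|---|
| perfect | in P † | PLS-complete (pure) † |
| proper | in CLS † | PLS-complete (pure) † |
| in a component containing a Kohlberg–Mertens stable set | in P (Proposition 3.4) | in FP$^{\mathsf{NP}}$, and NP-hard under randomized reductions (Proposition 3.4) |
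| in a component of nonzero index | **PSPACE-complete** (Theorem 3.1) | PSPACE-hard |
| Mertens-stable | **PSPACE-complete** (Theorem 3.1) | PSPACE-hard |

*Table 1: Refinements in potential games.*

The main message is that aligned interests do not make Mertens stability easier at all. The task we study is permissive: any point of any stable set is accepted, even approximately. Still, unless NP = PSPACE, no nondeterministic polynomial-time algorithm solves it. In particular, it lies outside PLS and PPAD, even under the definitions of these classes that do not require solutions to be verifiable.

The second message is that the hardness is robust. A generic payoff *matrix* has a unique largest entry, which is stable, so two-player hardness necessarily involves ties. But stability was designed for generic payoffs on a game *tree*. In that setting we prove hardness for three players under every sufficiently small perturbation of the terminal payoffs (Theorem 3.3).

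## 2 Preliminaries

### 2.1 Game classes

In an *identical-interest* game all players have the same utility function, which is then a potential. With two players, such a game is a single matrix $A$. We write $u$ and $w$ for the strategies of the row and column players. A potential game is *concise* if its potential is given by a multilinear arithmetic circuit (Anagnostides et al., 2025).

The set $\mathrm{Eq}(\Gamma)$ of Nash equilibria of a game $\Gamma$ has finitely many connected *components*. A strategy *uses* an action if it plays that action with positive probability. The expression $[\,\cdot\,]$ equals $1$ if the enclosed condition holds and $0$ otherwise.

A search problem is *PSPACE-hard* if every language in PSPACE can be decided in polynomial time from any solution of one instance. It is *PSPACE-complete* if, in addition, a solution can be computed in polynomial space.

### 2.2 Equilibrium refinements

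**The index.** Consider a two-player game with payoff matrices $(A,B)$ and $d$ actions in total. Let $\Sigma\subset\mathbb R^d$ be its set of mixed profiles, let $\Pi$ be the Euclidean projection onto $\Sigma$, and let $v(u,w)=(Aw,B^\top u)$. Define
$$F(z)=z-\Pi(z)-v(\Pi(z)).$$
We have $\Pi(\sigma+\pi)=\sigma$ exactly when each player uses only actions with her largest coordinate of $\pi$. Hence $\Pi$ maps $F^{-1}(g)$ homeomorphically onto the equilibria of the game in which each action $k$ earns a *bonus* $g_k$. The inverse map is $\sigma\mapsto\sigma+v(\sigma)+g$.

The *index* of a union of components is the degree of $F$ on a neighborhood that isolates the corresponding zeros. We use three standard properties (Govindan and Wilson, 1997, 2005; Ritzberger, 2002).

- **(I1)** The index is additive, and the indices of all components sum to $1$.
- **(I2)** If an open set $N\subseteq\Sigma$ has no equilibrium on its boundary, the total index in $N$ is unchanged by small perturbations of $(A,B)$.
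- **(I3)** The index of a union of components is unchanged by duplicating actions, and by deleting actions that are not best responses at any of its points.

A component has nonzero index if and only if it is uniformly hyperstable (Govindan and Wilson, 2005). Our results on the index therefore cover that refinement too.

**Trembles.** A *tremble* $\eta\ge0$ prescribes a minimum probability for every action. Let $|\eta_i|$ be the total for player $i$, and let $P_\epsilon$ be the polytope of trembles with $|\eta_i|\le\epsilon$ for all $i$. A profile $\sigma\ge\eta$ is an equilibrium of the perturbed game $\Gamma(\eta)$ if only best responses exceed their minimum. In the coordinates
$$\sigma_i'=(\sigma_i-\eta_i)/(1-|\eta_i|),\tag{1}$$
the perturbed game is an ordinary game.

**Definition 2.1** (Kohlberg and Mertens, 1986). A closed set of equilibria is *robust* if each of its neighborhoods contains an equilibrium of $\Gamma(\eta)$ for all sufficiently small positive $\eta$. A minimal robust set is *KM-stable*.

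Let $\mathcal E$ be the set of pairs $(\eta,\sigma)$ such that $\eta\in P_{1/2}$ and $\sigma$ is an equilibrium of $\Gamma(\eta)$. Let $\mathrm{pr}(\eta,\sigma)=\eta$. For $S\subseteq\mathcal E$, write $S_\epsilon$ and $\partial S_\epsilon$ for the parts of $S$ over $P_\epsilon$ and $\partial P_\epsilon$. Write $S_0=\{\sigma:(0,\sigma)\in S\}$.

**Definition 2.2** (Mertens, 1989). A closed semi-algebraic set $S\subseteq\mathcal E$ is a *stable germ* if the following hold for all sufficiently small $\epsilon>0$.

- **(M1)** The set $S_\epsilon\setminus\partial S_\epsilon$ is connected and dense in $S_\epsilon$.
- **(M2)** The map $\mathrm{pr}:(S_\epsilon,\partial S_\epsilon)\to(P_\epsilon,\partial P_\epsilon)$ is nonzero in cohomology.

The *Mertens-stable sets* are the sets $S_0$ of stable germs, together with their Hausdorff limits. A *Mertens-stable equilibrium* is a member of such a set.

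We use integer coefficients in (M2), but our lower bounds hold for any coefficients. Each $S_0$ is a nested intersection of compact connected sets, so it lies in a single component.

**An example.** The following identical-interest game appears throughout:
$$H=\begin{pmatrix}-2&1&1\\1&-2&1\\1&1&-2\end{pmatrix}.$$
If one equilibrium strategy has full support, the other is uniform, and then so is the first. Otherwise, each player uses only actions that the other avoids. So $H$ has two components. One is the *center*, where both players are uniform and earn $0$. The other is a *hexagon* of profiles with disjoint supports, where both earn $1$.

The hexagon is optimal and robust, yet its index is $0$ (Lemma A.2). After adding suitable strictly dominated actions, the center is the only Mertens-stable equilibrium (Lemma B.4). Thus a potential game need not have a pure Mertens-stable equilibrium, and its only stable equilibrium can be its worst one.

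## 3 Main results

This section states the results and explains the ideas behind them. Complete proofs are in the appendices.

### 3.1 Two players with identical interests

**Theorem 3.1.** *In two-player identical-interest games, finding a Mertens-stable equilibrium is PSPACE-complete. So is finding an equilibrium in a component of nonzero index. Both problems remain hard when the payoffs are polynomially bounded integers, there is a unique maximal Mertens-stable set, and the output only has to be within total variation distance $1/3$ of a solution.*

The plan is to start from three equilibria $e_a,e_0,e_b$ with indices $+1,-1,+1$. A polynomial-space computation then determines whether a path of equilibria joins $e_0$ to $e_a$ or to $e_b$. The joined pair has index zero, so the remaining equilibrium reveals the answer. Identical interests create three obstacles to this plan.

*The payoff is constant along a component.* The three equilibria must therefore have equal payoffs. In a coordination game, however, the mixed equilibrium pays less than the two pure ones. We replace each pure equilibrium by a copy of $H$. This moves its index down to the center and leaves a hexagon of index zero on top. The result is a $6\times6$ *core* with the required triple (Lemma A.4).

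*A game that simulates a computation has many unintended equilibria.* Its local maxima cannot be removed, and any of them might be stable. We do not try to understand them. Instead, each player also picks one of three colors, and matching colors are penalized whenever the row player leaves the core. Equilibria outside the core are then multiplied by a hexagon, which cancels their index. The components keep their connections, but all of the index now comes from the core (Lemma A.3). This frees us to encode the computation as a reconfiguration problem for satisfying assignments.

*A component of index zero can still be stable.* Every fixed tremble leaves an equilibrium near the optimum. Condition (M2), however, also demands an equilibrium when the tremble depends continuously on the profile. Such trembles can push the players around a hexagon indefinitely. We add dominated actions whose trembles generate arbitrary small bonuses. In the resulting game, the maximal Mertens-stable sets are exactly the components of nonzero index (Lemma B.4).

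### 3.2 Hardness of verification

The same instances show that stability is hard to check.

**Theorem 3.2.** *Given a pure equilibrium of a two-player identical-interest game, deciding whether it is Mertens-stable is PSPACE-hard. Deciding whether its component has nonzero index is PSPACE-complete.*

### 3.3 Generic extensive-form games

**Theorem 3.3.** *Let $L\in\mathsf{PSPACE}$. From an input $\xi$, one can compute in polynomial time a three-player identical-interest extensive-form game with perfect recall, a rational $\gamma>0$, and a set $Y$ of actions of the first player, with the following property. Change each terminal payoff of each player arbitrarily by at most $\gamma$. Then every Mertens-stable equilibrium plays $Y$ with probability at least $0.9$ if $\xi\in L$, and with probability at most $0.1$ if $\xi\notin L$.*

In this game, a third player has a dominant action that ends play, and her mistakes determine small bonuses for the other two. Mertens stability must cope with all of these bonuses, and their range exceeds the noise in the payoffs. The equilibrium outcome is evident here. What is hard is the behavior off the path that supports it stably.

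### 3.4 Stability in the sense of Kohlberg and Mertens

The original definition is easier to satisfy, although it also goes beyond local search.

**Proposition 3.4.** *Consider the problem of finding an equilibrium whose component contains a KM-stable set. It is solvable in polynomial time for explicitly given potential games, and in $\mathsf{FP}^{\mathsf{NP}}$ for concise potential games. For concise identical-interest games it is NP-hard under randomized reductions, and so is finding a member of a KM-stable set.*

## 4 Further related work

**Complexity of refinements.** Perfect and proper equilibria are as easy to approximate as Nash equilibria in normal-form games (Etessami et al., 2014; Hansen and Lund, 2018), although they can be NP-hard to verify (Hansen et al., 2010). Zhang et al. (2026) study proper equilibria in extensive-form and polytope games. Anagnostides, Panageas, and Yan (2026) prove that Nash equilibria of network coordination games are CLS-complete, which also settles perfect and proper equilibria in that class.

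**Equilibrium selection.** The closest hardness result is due to Goldberg, Papadimitriou, and Savani (2013). They show that computing the equilibrium selected by the tracing procedure or by the Lemke–Howson algorithm is PSPACE-complete. Their problems ask for the endpoint of a specified path in a general-sum game. Ours accept any point satisfying a solution concept, in a game whose optimum is known. Kontogiannis et al. (2026) show that finding an equilibrium of index $+1$ in a nondegenerate bimatrix game is PPADS-complete. Wilson (1992) computes sets satisfying a weakened form of stability, and Balthasar (2009) gives an algorithm for the index of a component.

**Index and stability.** Every component of nonzero index contains a Mertens-stable set (Demichelis and Ritzberger, 2003). Components of index zero can also be robust (Hauk and Hurkens, 2002), and Govindan, von Schemde, and von Stengel (2004) use outside options to build components of arbitrary index.

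Several of our ingredients are borrowed. Lemma A.2 is the uniqueness of equilibrium in the cyclic game of Shapley (1964). Equalizing probability across blocks of actions is a standard device (Daskalakis et al., 2009). The use of Hopf's theorem in Lemma B.1 follows Govindan and Wilson (2005). Lemmas B.2 and B.3 are versions of known facts about Mertens' definition (Mertens, 1989, 1991; Hillas et al., 2001).

## 5 Conclusions and future research

In potential games, perfection and properness add nothing to the cost of finding an equilibrium. Mertens stability raises that cost to PSPACE, already for one explicit payoff matrix. The weaker notion of Kohlberg and Mertens is less well understood.

**Question 5.1.** What is the complexity of finding a member of a KM-stable set in a two-player identical-interest game? For concise potential games, is the problem in Proposition 3.4 complete for $\mathsf{FP}^{\mathsf{NP}}$?

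It would also be interesting to know whether Theorem 3.3 holds with inverse-polynomial $\gamma$. Our proof gives an exponentially small radius.

## A Lower bound for components of nonzero index

This appendix proves the following statement, on which all of our PSPACE lower bounds rest.

**Theorem A.1.** *Let $L\in\mathsf{PSPACE}$. From an input $\xi$, one can compute in polynomial time an identical-interest game $\hat A$ with polynomially bounded integer entries, a set $Y$ of rows, and a pure equilibrium $\sigma^\circ$, such that $\hat A$ has exactly one component $C^*$ of nonzero index. Moreover:*

- *if $\xi\in L$, then $Y$ has probability $1$ throughout $C^*$, and $\sigma^\circ\in C^*$;*
- *if $\xi\notin L$, then $Y$ has probability $0$ throughout $C^*$, and $\sigma^\circ\notin C^*$.*

We will use a standard description of components. The equilibria of a two-player game form a finite union of products of polytopes, one for each pair of supports. Also, the equilibrium partners of a fixed strategy form a convex set. So two equilibria lie in the same component if and only if they are joined by a *chain*: a finite sequence of equilibria in which consecutive members share a strategy. With identical interests, the payoff is constant along a chain, because both members of each step are best responses to the shared strategy.

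### A.1 Moving the index onto a subgame

Colors $k$ range over $\mathbb Z_3$. For $0<t<1$, let $\theta_t(k,k')=[k'=k]+t[k'=k-1]$.

**Lemma A.2.** *Let $\mu,\nu\in\mathbb R^3_{\ge0}$ be nonzero. Suppose that $\mu$ is supported on the minimizers of $k\mapsto\nu_k+t\nu_{k-1}$, and that $\nu$ is supported on the minimizers of $k\mapsto\mu_k+t\mu_{k-1}$. Then $\mu$ and $\nu$ are constant vectors. Consequently, the center of $H$ has index $1$ and the hexagon has index $0$.*

*Proof.* Suppose that $\nu_k=0$. Color $k$ then costs $t\nu_{k-1}$, while color $k-1$ costs $\nu_{k-1}+t\nu_{k-2}$. The latter is strictly larger because $\nu\ne0$, so $\mu_{k-1}=0$. In the same way, $\mu_k=0$ implies $\nu_{k-1}=0$. A single zero would thus propagate to all coordinates.

Hence both vectors are positive and all colors are minimizers. The map $\nu\mapsto(\nu_k+t\nu_{k-1})_k$ is invertible and preserves constant vectors, so $\mu$ and $\nu$ are constant.

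Now consider the game with payoffs $1-3\theta_t(k,k')$ and $1-3\theta_t(k',k)$. It tends to $H$ as $t\to0$, and its only equilibrium is the center. The last claim follows from (I1) and (I2). ∎

Let $A$ be an identical-interest game, and let $A_0$ be its restriction to a nonempty set $R_0$ of rows. Put $K=3(\max A-\min A)+1$. Set $\kappa_i=0$ for $i\in R_0$ and $\kappa_i=K$ otherwise. In the *colored game*, each player chooses an action and a color, and the common payoff is
$$\hat A\big((i,k),(j,k')\big)=A_{ij}-\kappa_i[k=k'].$$
Forgetting the colors maps a profile $(u,w)$ of $\hat A$ to a profile $(\bar u,\bar w)$ of $A$.

**Lemma A.3.** *Suppose that $\mathrm{Eq}(A_0)\subseteq\mathrm{Eq}(A)$. Then forgetting the colors maps $\mathrm{Eq}(\hat A)$ onto $\mathrm{Eq}(A)$ and induces a bijection between components. The component $\hat C$ over $C$ satisfies*
$$\mathrm{ind}_{\hat A}(\hat C)=\mathrm{ind}_{A_0}\big(C\cap\mathrm{Eq}(A_0)\big).$$

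*Proof.* Let $\mu_k=\sum_i\kappa_iu(i,k)$ and $\nu_k=\sum_jw(j,k)$. Row $(i,k)$ earns $(A\bar w)_i-\kappa_i\nu_k$, and column $(j,k)$ earns $(A^\top\bar u)_j-\mu_k$.

*Components.* First suppose that $\bar u$ is supported on $R_0$, so that $\mu=0$. If $(u,w)$ is an equilibrium, then $(\bar u,\bar w)\in\mathrm{Eq}(A_0)\subseteq\mathrm{Eq}(A)$. Conversely, every coloring of such an equilibrium of $A$ is an equilibrium of $\hat A$. The fiber over $(\bar u,\bar w)$ is therefore convex.

Next suppose that $\bar u$ uses a row outside $R_0$, and let $(u,w)$ be an equilibrium. If $\nu$ were positive, then $\mu$ would be constant and nonzero, and so $\nu$ would be uniform. Every row outside $R_0$ would then lose $K/3$ and could not be a best response. Hence $\nu$ has a zero coordinate. It follows that $\mu$ and $\nu$ have disjoint supports and that $(\bar u,\bar w)\in\mathrm{Eq}(A)$.

Conversely, any coloring of $(\bar u,\bar w)\in\mathrm{Eq}(A)$ for which $\mu$ and $\nu$ have disjoint supports is an equilibrium. These colorings form a connected set. Indeed, each player can move linearly to a single color in the support of $\mu$ or $\nu$, respectively. The six pairs of distinct colors are then connected by changing one color at a time.

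So forgetting the colors is a continuous surjection between compact sets, and its fibers are connected. It therefore induces a bijection between components.

*Indices.* Let $\hat A_t$ be the game in which the two players receive
$$A_{ij}-(\kappa_i+t)\theta_t(k,k')\qquad\text{and}\qquad A_{ij}-(\kappa_i+t)\theta_t(k',k),$$
respectively. Let $\hat A^0_t$ be its restriction to rows in $R_0\times\mathbb Z_3$. At an equilibrium of either game, Lemma A.2 applies to $\nu$ and to $\mu_k=\sum_i(\kappa_i+t)u(i,k)$. So $\nu$ is uniform, and every row outside $R_0$ earns strictly less than every row in $R_0$. The two games therefore have the same equilibria, with the same indices by (I3).

As $t\to0$, the game $\hat A_t$ tends to $\hat A$. The game $\hat A_t^0$ tends to $A_0$ with every action triplicated. Choose an open neighborhood of $C$ whose closure contains no other equilibrium of $A$, and take its preimage under forgetting the colors. Neither limit game has an equilibrium on the boundary of this preimage. Applying (I2) to both limits, and (I3) to the duplicated actions, gives the formula. ∎

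### A.2 The core

The core has a block $a$ and a block $b$, each with three rows and three columns. Within a block the payoffs are those of $H$. Across blocks, row $i$ and column $j$ earn $-1-6[i\ne1]-6[j\ne2]$. Explicitly,
$$\begin{array}{c|rrr|rrr}
&a1&a2&a3&b1&b2&b3\\\hline
a1&-2&1&1&-7&-1&-7\\
a2&1&-2&1&-13&-7&-13\\
a3&1&1&-2&-13&-7&-13\\\hline
b1&-7&-1&-7&-2&1&1\\
b2&-13&-7&-13&1&-2&1\\
b3&-13&-7&-13&1&1&-2
\end{array}$$
Let $e_a$ and $e_b$ be the centers of the two blocks. Let $e_0$ be the profile that is uniform on rows $\{a1,b1\}$ and on columns $\{a2,b2\}$. For each of these profiles we write $e=(u_e,w_e)$.

**Lemma A.4.** *The components of the core are $e_a,e_0,e_b$, with payoff $0$ and indices $1,-1,1$, and two hexagons, with payoff $1$ and index $0$.*

*Proof.* Suppose that one player stays in a single block. The other can earn at least $0$ in that block and at most $-1$ outside it. So the equilibria of this kind are those of the two copies of $H$, and their indices are given by Lemma A.2 and (I3).

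Now suppose that both players use both blocks. We claim that the row player uses only $a1$ and $b1$. Otherwise, by symmetry, she uses a row $ai$ with $i\ne1$. Let $\alpha,\beta>0$ be the masses that $w$ puts on the two blocks. Comparing row $ai$ with row $a1$ gives $-3w_{ai}-6\beta\ge-3w_{a1}$, so
$$\alpha\ge w_{a1}\ge2\beta>\beta.$$
Row $a1$ earns at least
$$\alpha-\beta-3w_{a1}-6\beta\ge\alpha-\beta-6w_{a1}.$$
Every row of block $b$ earns at most $\beta-\alpha-6w_{a1}$, which is strictly smaller. This contradicts the use of block $b$ and proves the claim.

Exchanging the players and the labels $1$ and $2$ shows that the column player uses only $a2$ and $b2$. Indifference then forces the profile $e_0$. This profile is an equilibrium, since all other actions earn negative payoffs against it. Its index is $-1$ by (I1). ∎

### A.3 Simulating reconfiguration

The *solution graph* of a formula has the satisfying assignments as vertices. Two assignments are adjacent if they differ in one variable.

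**Theorem** (Gopalan et al., 2009). *Given a 3-CNF formula and two satisfying assignments, it is PSPACE-complete to decide whether they are connected in the solution graph.*

We may assume that no clause contains both a variable and its negation. By adding unused variables or repeating clauses, we may also assume that there are $n$ variables and $n$ clauses.

The *machine* of the formula is an identical-interest game. It has a row $(i,c)$ for each variable $i$ and value $c\in\{0,1\}$, and a column $(j,\ell)$ for each clause $j$ and literal $\ell$ of that clause. A row and a column *conflict* if giving variable $i$ the value $c$ falsifies $\ell$. The payoff is
$$M\big((i,c),(j,\ell)\big)=2-2n[i=j]-[\text{they conflict}].$$
Let $U_i$ be the mass that $u$ puts on variable $i$, and let $W_j$ be the mass that $w$ puts on clause $j$.

**Lemma A.5.** *A profile is an equilibrium of the machine with payoff $0$ if and only if $U_i=W_i=1/n$ for all $i$ and no used row conflicts with a used column.*

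*Proof.* Row $(i,c)$ earns $2-2nW_i$ minus the mass of the columns that conflict with it. Columns are symmetric. Sufficiency is immediate.

Conversely, consider an equilibrium with payoff $0$. If $U_j=0$, the columns of clause $j$ would earn at least $1$, so all $U_j$ are positive. Hence, for every $i$, some row $(i,c)$ earns $0$, which gives $2-2nW_i\ge0$. These $n$ quantities sum to zero, so they all vanish. Every used row then has zero conflicting mass. The same argument applies to the other player. ∎

In such an equilibrium, the assignments that falsify no literal used by $w$ form a nonempty subcube of satisfying assignments. We call it the *subcube of $w$*. It contains the *subcube of $u$*, which consists of the assignments whose values are all used by $u$.

For a satisfying assignment $x$, let $u_x$ be uniform on the rows $(i,x_i)$. Suppose that $x$ and $x'$ are equal or adjacent satisfying assignments. Then every clause has a literal that is true under both. Choosing one such literal per clause gives a strategy $w$ for which both $(u_x,w)$ and $(u_{x'},w)$ are equilibria with payoff $0$. So paths in the solution graph give chains in the machine.

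### A.4 Connecting the pieces

Since PSPACE is closed under complement, we can compute from $\xi$ two reconfiguration instances $(\varphi_a,x_a,y_a)$ and $(\varphi_b,x_b,y_b)$ such that:

- $x_a$ is connected to $y_a$ if and only if $\xi\notin L$;
- $x_b$ is connected to $y_b$ if and only if $\xi\in L$.

Let $M_a$ and $M_b$ be their machines. We introduce four *links*:
$$(e_0,x_a),\qquad(e_a,y_a),\qquad(e_0,x_b),\qquad(e_b,y_b).$$
Let $\mathcal G$ be the graph consisting of the two solution graphs, three further vertices $e_a,e_0,e_b$, and the four links as edges. Exactly one of $e_a$ and $e_b$ is connected to $e_0$ in $\mathcal G$.

The game $A$ contains three *modules*, on disjoint sets of rows and columns: the core, $M_a$, and $M_b$. For each link $\lambda=(e,x)$, it also has a *port row* $r_\lambda$ and a *port column* $c_\lambda$. The following entries are $0$:

- row $r_\lambda$ against each column used by $w_e$;
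- row $r_\lambda$ against column $c_\lambda$;
- each row used by $u_x$ against column $c_\lambda$.

Every entry not yet specified is $-14$. For $s\in\{a,b\}$, *side $s$* consists of the rows of core block $s$, the rows of $M_s$, and the port row of the link $(e_s,y_s)$.

**Lemma A.6.** *Two of $e_a,e_0,e_b$ lie in the same component of $\mathrm{Eq}(A)$ if and only if they are connected in $\mathcal G$. If $e_s$ is not connected to $e_0$, then only rows of side $s$ are used in the component of $e_s$.*

*Proof.* The equilibria with payoff $0$ are the profiles with $Aw\le0$, $A^\top u\le0$, and $u^\top Aw=0$. They include all payoff-$0$ equilibria of the modules. For a link $\lambda=(e,x)$, they also include the chain
$$(u_e,w_e),\quad(r_\lambda,w_e),\quad(r_\lambda,c_\lambda),\quad(u_x,c_\lambda).\tag{2}$$
So paths in $\mathcal G$ give chains in $A$.

For the converse, it suffices to consider equilibria $(u,w)$ with payoff $0$, because the payoff is constant along chains. Port rows and port columns have no positive entries. A used port action must therefore have entry $0$ against every action that the opponent uses. There are four cases.

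1. *Both players use port actions, say $r_\lambda$ and $c_{\lambda'}$.* Then $\lambda=\lambda'$. Writing $\lambda=(e,x)$, the strategy $u$ is supported on $r_\lambda$ and the rows used by $u_x$.

2. *Only the row player uses a port action, say $r_\lambda$ with $\lambda=(e,x)$.* Then $w$ is supported on the columns used by $w_e$, and we claim that $w=w_e$. For $e=e_s$, the rows of block $s$ give $1-3w_{si}\le0$ for all $i$. For $e=e_0$, the rows $a1$ and $b1$ give $\pm(w_{a2}-w_{b2})\le0$. In both cases the claim follows.

3. *Only the column player uses a port action, say $c_\lambda$ with $\lambda=(e,x)$.* Then $u$ is supported on the rows used by $u_x$. For each clause $j$, a literal that is true under $x$ earns $2-2nU_j\le0$. Hence $u=u_x$.

4. *No port action is used.* All entries are at most $2$, and entries between different modules are $-14$. A row can thus earn $0$ only if $w$ puts more than half of its mass on that row's module. So $u$ stays in one module. Columns of the other modules earn $-14$, so $(u,w)$ is a payoff-$0$ equilibrium of that module.

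We now label every strategy that occurs in such an equilibrium with a connected component of $\mathcal G$.

- A strategy that uses a port action gets the component containing that link. If it uses several, cases 1–3 show that their links share an endpoint, so the label is well defined.
- The core strategies $u_e$ and $w_e$ get the component containing $e$.
- A strategy supported on a machine gets the component containing its subcube.

By the four cases and Lemmas A.4 and A.5, this covers every such strategy, and the two strategies of an equilibrium have the same label. The label is therefore constant along chains. This proves the first claim.

Finally, suppose that $e_s$ is not connected to $e_0$. Its component in $\mathcal G$ contains only $e_s$, the link $(e_s,y_s)$, and assignments of $\varphi_s$. Consider an equilibrium with this label. In cases 1, 3, and 4, the strategy $u$ is supported on side $s$. In case 2 we have $w=w_{e_s}$. The only rows that earn $0$ against this strategy are those of block $s$ and the port row of $(e_s,y_s)$. ∎

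*Proof of Theorem A.1.* Let $R_0$ be the set of core rows. In $A_0$, every column outside the core pays $-14$ and is strictly dominated. So $A_0$ has the components and indices listed in Lemma A.4. These equilibria have nonnegative payoffs, while rows outside the core earn at most $0$ against core columns. Hence $\mathrm{Eq}(A_0)\subseteq\mathrm{Eq}(A)$, and Lemma A.3 applies to the colored game $\hat A$.

Suppose that $\xi\in L$. By Lemma A.6, the equilibria $e_0$ and $e_b$ share a component of $\mathrm{Eq}(A)$, and $e_a$ lies in a different one. By Lemma A.3, the component of $\hat A$ over the former has index $-1+1=0$, and the one over the latter has index $1$. Every other component meets $\mathrm{Eq}(A_0)$ in hexagons or not at all, so it has index $0$. Thus $C^*$ lies over the component of $e_a$ and uses only rows of side $a$. If $\xi\notin L$, the same argument shows that $C^*$ is unique and uses only rows of side $b$.

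Let $Y$ consist of all colored copies of the rows of side $a$. Let $\sigma^\circ$ be the profile $(r_\lambda,c_\lambda)$ for $\lambda=(e_a,y_a)$, with distinct colors. By (2), it lies over the component of $e_a$, and it uses a row of $Y$. All entries of $\hat A$ are integers of polynomial magnitude. ∎

## B From the index to Mertens stability

### B.1 Three topological lemmas

For a two-player game, $\mathbb R^d$ is covered by polyhedra on which $F$ is affine, one for each face of $\Sigma$. We call them *pieces*. Each has a description of polynomial size. Below, $\|\cdot\|$ is the maximum norm.

**Lemma B.1.** *For a two-player game with rational payoffs, one can compute in polynomial time a number $\rho_0\in(0,1)$ such that the following hold for every $0<\rho\le\rho_0$.*

1. *The open set $\{z:\|F(z)\|<\rho\}$ has exactly one connected component $\Omega_C(\rho)$ for each Nash component $C$, and no others. Its image under $\Pi$ lies within total variation distance $0.1$ of $C$.*
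2. *If $C$ has index $0$, there is a continuous map $G:\mathbb R^d\to[-2\rho,2\rho]^d$ such that $\|F-G\|\ge\rho$ throughout $\Omega_C(\rho_0)$.*

*Proof.* The minimum of $\|F\|$ over a piece, or over the intersection of two pieces, is the value of a linear program of polynomial size. It is therefore either $0$ or at least $2^{-\mathrm{poly}}$. Take $\rho_0$ below this bound. The parts of $\{\|F\|<\rho\}$ in the individual pieces are then convex sets with the same intersection pattern as the parts of $\{F=0\}$. This gives the bijection between components.

By Hoffman's error bound, each point of such a part is within distance $2^{\mathrm{poly}}\rho$ of a zero in the same piece. Decreasing $\rho_0$ gives the distance claim.

For the second item, let $\Omega=\Omega_C(\rho)$. This set is bounded, open, and connected, and $\|F\|=\rho$ on its boundary. The degree of $F$ on $\Omega$ is $0$. By Hopf's extension theorem, $F|_{\partial\Omega}$ extends to a nowhere-zero continuous map $F'$ on $\overline\Omega$. Rescale $F'$ so that $\|F'\|=\rho$ everywhere. Set $G=F-F'$ on $\overline\Omega$ and $G=0$ elsewhere. Then $\|F-G\|=\rho$ on $\Omega$, and $\|F-G\|=\|F\|\ge\rho$ on $\Omega_C(\rho_0)\setminus\Omega$. ∎

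The next lemma holds for any number of players.

**Lemma B.2.** *If (M2) holds, then every continuous map $f:S_\epsilon\to\operatorname{int}P_\epsilon$ agrees with $\mathrm{pr}$ at some point.*

*Proof.* Suppose not. Let $q(s)$ be the point where the ray from $f(s)$ through $\mathrm{pr}(s)$ leaves $P_\epsilon$. The map $q$ is continuous, takes values in $\partial P_\epsilon$, and agrees with $\mathrm{pr}$ on $\partial S_\epsilon$. The straight-line homotopy from $\mathrm{pr}$ to $q$ shows that $\mathrm{pr}$ is zero in relative cohomology, contradicting (M2). ∎

For a two-player game and sets $I,J$ of rows and columns, define a *cell* of $\mathcal E$ by two requirements. All actions in $I$ and $J$ are best responses, and all other actions are played with their minimum probability. With two players these constraints are linear in $(\eta,\sigma)$. So $\mathcal E$ is a finite union of polytopes.

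**Lemma B.3.** *For a two-player game with rational payoffs, one can compute in polynomial time a number $\epsilon_0>0$ with the following property. Let $\mathcal K$ be a connected component of the part of $\mathcal E$ over $\operatorname{int}P_{\epsilon_0}$. The index of its fiber in $\Gamma(\eta)$ does not depend on $\eta$. If this index is nonzero, then the closure of $\mathcal K$ is a stable germ.*

*Proof.* By the same linear programming bound, we can choose $\epsilon_0$ so that any cell or intersection of two cells that has a point over $P_{\epsilon_0}$ also has a point over $\eta=0$. By convexity, such a set has a point over $\operatorname{int}P_{\epsilon_0}$ if and only if it has one over $\operatorname{int}P_\epsilon$, for any $0<\epsilon\le\epsilon_0$. The cells thus have the same intersection pattern over all of these interiors.

Let $S$ be the closure of $\mathcal K$. The intersection pattern shows that $S_\epsilon\setminus\partial S_\epsilon$ is connected, and convexity of the cells shows that it is dense in $S_\epsilon$. This is (M1).

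Let $F_\eta$ be the map $F$ of the game $\Gamma(\eta)$ in the coordinates (1). Let $B=\operatorname{int}P_\epsilon$, which has dimension $d$. Identify $S_\epsilon\setminus\partial S_\epsilon$ with a set $Z$ of zeros of $(\eta,z)\mapsto F_\eta(z)$ in $B\times\mathbb R^d$. This set is open and closed among the zeros, and its projection to $B$ is proper. By homotopy invariance, its fibers have a common index $m$.

Take an open neighborhood $N$ of $Z$ containing no other zeros. Pulling back the generator of $H^d(\mathbb R^d,\mathbb R^d\setminus\{0\})$ gives a class in $H^d(N,N\setminus Z)$. Poincaré–Alexander duality identifies it with a Borel–Moore class in $H_d^{\mathrm{BM}}(Z)=H_d(S_\epsilon,\partial S_\epsilon)$. Its image under $\mathrm{pr}$ is $\pm m$ times the fundamental class of $(P_\epsilon,\partial P_\epsilon)$, because the multiplicity over any one $\eta$ is the degree of $F_\eta$ around that fiber. If $m\ne0$, pairing this image with the generator in cohomology gives (M2). ∎

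### B.2 Two players

Let $A$ be an identical-interest game, and put $D=\max|A_{ij}|+2$. The *padded game* $A^+$ has two new rows $p_j^\pm$ for each column $j$, and two new columns $q_i^\pm$ for each row $i$. The new common payoffs are
$$A^+(p_j^\pm,j')=-D\pm[j=j'],\qquad A^+(i',q_i^\pm)=-D\pm[i=i'],$$
and $-2D$ when both players choose new actions. The new actions are strictly dominated, so $A^+$ has the same components and indices as $A$.

**Lemma B.4.** *The maximal Mertens-stable sets of $A^+$ are exactly its components of nonzero index, and every Mertens-stable set lies in one of them.*

*Proof.* Let $(\eta,\sigma)\in\mathcal E$. Dominated actions receive their minimum probabilities, so the rescaled profile $\sigma'$ from (1) is a profile of $A$. Up to a positive factor and an additive constant for each player, the original actions earn $v(\sigma')+g(\eta)$. Here, for a column $j$,
$$g_j(\eta)=\frac{\sum_i\eta(i)A_{ij}+\eta(p_j^+)-\eta(p_j^-)}{1-|\eta_{\mathrm{row}}|},$$
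and rows are symmetric. So $\sigma'$ is an equilibrium of $A$ with bonus $g(\eta)$. With $F$ denoting the map of $A$, the point $z(\eta,\sigma)=\sigma'+v(\sigma')+g(\eta)$ satisfies
$$F(z(\eta,\sigma))=g(\eta).\tag{3}$$

Trembles can implement every small bonus. Given $\epsilon$ and a vector $g$, let $\tau(g)$ put probability $\beta$ on each original row and $\alpha\pm h_j/2$ on $p_j^\pm$, where
$$h_j=(1-|\eta_{\mathrm{row}}|)g_j-\beta\sum_iA_{ij}.$$
The total $|\eta_{\mathrm{row}}|$ depends only on $\alpha$ and $\beta$. Define the trembles of the column player symmetrically. Choose $\alpha>0$ small relative to $\epsilon$, and then $\beta,\rho>0$ small relative to $\alpha$. We obtain a continuous map $\tau:[-2\rho,2\rho]^d\to\operatorname{int}P_\epsilon$ with $g(\tau(g))=g$.

*Stable sets lie in components of nonzero index.* Let $S$ be a stable germ with $S_0\subseteq C$, and suppose that $C$ has index $0$. By compactness, $z(S_\epsilon)\subseteq\Omega_C(\rho_0)$ for small $\epsilon$. Take $\tau$ and $\rho\le\rho_0$ as above, and take $G$ from Lemma B.1. By Lemma B.2, some $s\in S_\epsilon$ has $\mathrm{pr}(s)=\tau(G(z(s)))$. Then (3) gives $F(z(s))=G(z(s))$, a contradiction. The components are finitely many disjoint closed sets, so the conclusion extends to Hausdorff limits.

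*Components of nonzero index are stable.* Let $C$ have nonzero index. Take $\epsilon=\epsilon_0$ from Lemma B.3, applied to $A^+$, and put $\eta^*=\tau(0)$. For $0<t\le1$ we have $g(t\eta^*)=0$. So, in the coordinates (1), the game $A^+(t\eta^*)$ has the same equilibria and indices as $A$.

The copies of $C$ for $0<t\le1$ form a connected set, which lies in one component $\mathcal K$ as in Lemma B.3. Let $S$ be its closure. The set $S_0$ contains $C$ and is connected, since $S$ satisfies (M1). Hence $S_0=C$. If $\mathcal K$ contained a copy of another Nash component, then $S_0$ would contain that component too. So the fiber of $\mathcal K$ over $\eta^*$ is exactly the copy of $C$, and its index is nonzero. Lemma B.3 now shows that $C$ is Mertens-stable. ∎

*Proof of the lower bounds in Theorems 3.1 and 3.2.* Pad the game $\hat A$ of Theorem A.1. The result is an identical-interest game with polynomially bounded integer payoffs. Its only component of nonzero index is $C^*$, which by Lemma B.4 is also its only maximal Mertens-stable set.

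A profile within total variation distance $1/3$ of $C^*$ plays $Y$ with probability at least $2/3$ if $\xi\in L$, and at most $1/3$ otherwise. Moreover, $\sigma^\circ\in C^*$ if and only if $\xi\in L$. ∎

### B.3 Generic extensive-form games

*Proof of Theorem 3.3.* Take $\hat A$, $Y$, and $C^*$ from Theorem A.1. Let $F$, $v$, $d$, and $\rho_0$ refer to $\hat A$. Set
$$R=\rho_0/2,\qquad\rho=R/(4d),\qquad\gamma=\rho/4.$$

Player 3 moves first. She may choose Out, which ends the game with common payoff $\max|\hat A_{ij}|+2$. Otherwise she chooses a pair $(k,\pm)$, where $k$ is one of the $d$ actions of $\hat A$. Players 1 and 2 then choose a row $i$ and a column $j$, without observing her choice or each other's. The common payoff is $\hat A_{ij}\pm R[k\in\{i,j\}]$.

Perturb the terminal payoffs by at most $\gamma$. Out remains strictly dominant, so player 3 plays her other actions with exactly their tremble probabilities. Let $S$ be a stable germ. For $s=(\eta,\sigma)\in S_\epsilon$, let $m(s)$ be the total probability of those other actions. From now on, $\sigma$ and $\sigma'$ refer to the strategies of players 1 and 2.

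When $m(s)>0$, let $g(s)\in[-R,R]^d$ be the expected bonus vector conditional on the game continuing. Players 1 and 2 then best respond to the vector
$$\pi(s)=v(\sigma)+g(s)+\zeta(s),\qquad\|\zeta(s)\|\le\gamma,$$
where $\zeta(s)$ is the conditional expectation of the payoff perturbation. The point $z(s)=\sigma'+\pi(s)$ is continuous on $\{m>0\}$ and satisfies $\Pi(z(s))=\sigma'$. Thus $F(z(s))=\pi(s)-v(\sigma')$. For small $\epsilon$, this gives
$$\|F(z(s))-g(s)\|\le\gamma+2\epsilon\max|\hat A_{ij}|\le\rho/2.\tag{4}$$
In particular, $\|F(z(s))\|<\rho_0$. By (M1), the map $z$ sends $S_\epsilon\setminus\partial S_\epsilon$ into a single set $\Omega_C(\rho_0)$.

Suppose that $C$ has index $0$, and take $G$ from Lemma B.1. For $\|g\|\le2\rho$, define a tremble $\tau(g)\in\operatorname{int}P_\epsilon$ as follows. Players 1 and 2 tremble uniformly with total mass $\epsilon/2$. Player 3 puts $\epsilon/4$ on Out and
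$$\frac\epsilon4\Big(\frac1{2d}\pm\frac{g_k}{2R}\Big)>0$$
on $(k,\pm)$. This tremble has $m=\epsilon/4$ and conditional bonus $g$.

Define
$$f(s)=\tau\big(\min\{1,4m(s)/\epsilon\}\cdot G(z(s))\big),$$
with $f(s)=\tau(0)$ when $m(s)=0$. Since $G$ is bounded, $f$ is continuous on $S_\epsilon$. By Lemma B.2, some $s$ satisfies $\mathrm{pr}(s)=f(s)$. This point lies in $S_\epsilon\setminus\partial S_\epsilon$ and has $g(s)=G(z(s))$. Then (4) contradicts Lemma B.1.

Hence $C=C^*$. By Lemma B.1, $\sigma'$ is within distance $0.1$ of $C^*$ throughout $S_\epsilon\setminus\partial S_\epsilon$. By density, the same holds on $S_0$, where $\sigma'=\sigma$. It also holds on Hausdorff limits of such sets. The theorem now follows from Theorem A.1. ∎

## C Computing stable equilibria in polynomial space

*Proof of the upper bounds in Theorems 3.1 and 3.2.* The argument applies to any two-player game.

*Components.* Form the graph whose vertices are the pieces containing a zero of $F$. Two pieces are adjacent if they share a zero. The connected components of this graph correspond to the Nash components. Vertices have polynomial-size names, and adjacency can be decided by linear programming. So reachability is decidable in polynomial space by Savitch's theorem.

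*Indices.* Consider the images under $F$ of the boundaries of the pieces, and of the pieces on which $F$ is singular. They lie in finitely many hyperplanes whose coefficients have polynomial bit length. For a sufficiently small $t=2^{-\mathrm{poly}}$, Cauchy's root bound shows that $g=(t,t^2,\dots,t^d)$ avoids all of these hyperplanes. We may also assume that $\|g\|<\rho_0$.

Then $g$ is a regular value of $F$, and every piece containing a solution of $F(z)=g$ also contains a zero. The index of a component $C$ is the sum of $\operatorname{sign}\det DF$ over the pieces that contain such a solution and whose zeros belong to $C$. This sum can be evaluated in polynomial space. By (I1), enumerating the pieces finds a component of nonzero index. Linear programming then gives a rational equilibrium in it.

*Mertens-stable equilibria.* Take $\epsilon_0$ from Lemma B.3, and fix a rational $\eta^*\in\operatorname{int}P_{\epsilon_0}$ of polynomial bit length. Form the graph of cells that have a point over $\operatorname{int}P_{\epsilon_0}$, with two cells adjacent if they share such a point. Its connected components correspond to the sets $\mathcal K$ of Lemma B.3, and reachability is again decidable in polynomial space.

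The fibers of these sets over $\eta^*$ partition the equilibria of $\Gamma(\eta^*)$ into unions of components. We compute their indices as above, and by (I1) one of them is nonzero. Take any cell of that set $\mathcal K$, and find a point $(0,\sigma)$ in it by linear programming. By convexity, this point lies in the closure of $\mathcal K$. So $\sigma$ is Mertens-stable by Lemma B.3. ∎

## D Stability in the sense of Kohlberg and Mertens

*Proof of Proposition 3.4.* The upper bounds follow from a local form of the argument of Carbonell-Nicolau and McLean (2014). Let $Q$ be a connected component of the set of mixed maximizers of the potential. Take a closed neighborhood $N$ of $Q$ that contains no other maximizer.

For small $\eta$, maximize the potential over the profiles $\sigma\ge\eta$ in $N$. The resulting points approach $Q$ as $\eta\to0$, so they are local maxima in $\Gamma(\eta)$. By multilinearity, they are equilibria of $\Gamma(\eta)$. Thus $Q$ is robust and contains a KM-stable set.

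Any pure maximizer therefore solves the problem. One can be found by scanning an explicit payoff table, or by binary search with an NP oracle in a concise game.

For the lower bound, we use the theorem of Valiant and Vazirani (1986). Finding the satisfying assignment of a 3-CNF formula that has exactly one is NP-hard under randomized reductions. Let $x^*$ be that assignment, and let $V(x)$ be the number of clauses violated by $x$.

Each variable has a player who chooses $x_i\in\{0,1\}$. Another player chooses $y\in\{0,1\}$. A last player chooses either Out or a pair $(i,c)$ with $c\in\{0,1\}$. The common payoff is $y(1-3V(x))$, plus $[x_i=c]-2$ if the last player chooses $(i,c)$. This game is concise, and Out is strictly dominant. The profile $\sigma^*=(x^*,1,\mathrm{Out})$ is a strict equilibrium, so $\{\sigma^*\}$ is a robust component.

Let each action $(i,x_i^*)$ have tremble $\epsilon$, and let every other action in the game have tremble $\epsilon^2$. Consider an equilibrium of the perturbed game for small $\epsilon$. The last player's trembles give player $i$ an incentive of $\epsilon-\epsilon^2$ toward $x_i^*$.

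If $\mathbb E[V]>1/3$, then $y=1$ has probability $\epsilon^2$. The incentive from the trembles then dominates, so each player $i$ plays $x_i^*$ with probability $1-\epsilon^2$. This contradicts $\mathbb E[V]>1/3$.

Hence $\mathbb E[V]\le1/3$, and so $\Pr[x=x^*]\ge2/3$. For every $i$, it follows that
$$\mathbb E[V\mid x_i=x_i^*]\le\tfrac12<1\le\mathbb E[V\mid x_i\ne x_i^*].$$
Thus each player $i$ strictly prefers $x_i^*$, and then $y=1$ is strictly preferred as well. All equilibria of these perturbed games therefore converge to $\sigma^*$, so every robust set contains it. Hence $\{\sigma^*\}$ is the only KM-stable set and the only component containing one, and it reveals $x^*$. ∎
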